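\documentclass[12pt,a4paper]{article}
\usepackage[margin=20mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Note}[Theorem]{Note}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\E}{{\sf E}}
\renewcommand{\P}{{\sf P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Lie}{\mathit{Lie}}
\newcommand{\Tie}{\mathit{Tie}}

\title{A Dominance-Solvable Efficient Dynamic Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cs\'oka showed that iterated elimination of weakly dominated strategies can remove every efficient outcome of the Athey--Segal mechanism, and he proposed a mechanism with guaranteed expected payoffs instead. We show that inefficient outcomes survive the elimination in his mechanism, and we construct a finite mechanism in which they do not, whatever the order of elimination and whatever the agents learn or tell each other about past types. It is budget-balanced and keeps the payoff guarantees, so it is also collusion-proof. Efficiency and the guarantees are exact if every false report reduces expected welfare. In every finite environment with independent private values they hold up to an arbitrarily small error. Without budget balance, the efficiency result needs no prior on the initial types. More generally, every incentive-compatible direct dynamic mechanism can be implemented by iterated dominance with probability arbitrarily close to~1, and every strictly incentive-compatible decision rule can be implemented exactly.
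\end{abstract}

\section{Introduction}

With private values and quasilinear payoffs, the VCG mechanism \cite{Vickrey,Clarke,Groves} makes efficient reporting a dominant strategy. With independent types, the AGV mechanism \cite{Arrow,AGV} also balances the budget, in Bayesian equilibrium. Their dynamic versions, due to Bergemann and V\"alim\"aki \cite{BV} and to Athey and Segal \cite{AS}, only make truthfulness one equilibrium among many. Cs\'oka \cite{Cs} showed that in the Athey--Segal mechanism, iterated elimination of weakly dominated strategies can remove all efficient strategy profiles. The same can happen in the mechanism of Bergemann and V\"alim\"aki \cite{CLRT,CsSurvey}.

The remedy in \cite{Cs,CLRT}, now called the Guaranteed Utility Mechanism (GUM), lets every agent secure his share of the efficient welfare by telling the truth. Consequently all Nash equilibria are efficient, no coalition can gain, and efficiency \emph{survives} the elimination. But the elimination does not \emph{force} efficiency. Section~\ref{sec:example} shows two rational agents who both lie in GUM, because each expects to outguess the other. We ask whether efficiency over time can follow from reasoning about rationality alone, without assuming that the agents predict each other's strategies correctly.

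We prove that it can (Theorem~\ref{thm:eff}). In our mechanism, every order of elimination leads to the efficient decisions, and so does extensive-form rationalizability. One mechanism works for all information structures in which a new type stays private until it is reported. With fixed initial types, the budget balance and the guarantees of GUM are kept. The result is exact if every lie reduces expected welfare; in that case the surviving play is just truthful play of GUM. In all other environments it holds with an arbitrarily small error. We derive it from two general results, Theorems~\ref{thm:approx} and~\ref{thm:exact}, which apply to any objective of the designer.

We borrow a central device from Abreu and Matsushima \cite{AM92,AM92b,AM94}: ask for many copies of a report, and fine the first deviation. Their theorems and later refinements such as \cite{CKS} concern information that is fixed at the start. So do the forward-induction results of \cite{Muller,BC}, although the mechanisms there are sequential. Side payments that profit from a wrong distribution of reports were used by Matsushima \cite{Mat} to remove unwanted Bayesian equilibria. For static versions of GUM, see \cite{CR,Saf}.

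For evolving private information, the closest work we know is by Penta \cite{Penta}. He obtains full implementation under single crossing and a contraction condition that limits interdependence and intertemporal effects. We need neither condition, but he allows interdependent values and more general beliefs, so neither result contains the other. Renou and Tomala \cite{RT} implement approximately, in equilibrium, with patient players. Bergemann and Bojko \cite{BB} treat privately known transition laws in periodic ex post equilibrium. For finitely many such laws, our result gives the corresponding implementation in iterated dominance.

Our model has public decisions only; the hidden actions allowed in \cite{Cs} are not covered. Section~\ref{sec:limits} lists the other limitations.

\subsection{The setup and the Guaranteed Utility Mechanism}\label{sec:setup}

There are $n\ge2$ agents and rounds $t=0,1,\dots,T$, where $T\ge1$. In round $t$, agent $i$ has a type $\theta^i_t$ in a finite set $\Theta^i_t$, the designer makes a public decision $x_t$ from a finite set $X_t$, and $i$ gets utility $u^i_t(\theta^i_t,x_t)$. For $t\ge1$, the types are drawn independently from given laws $\mu^i_t(\cdot\mid\theta^i_{t-1},x_{t-1})$. An agent's \emph{payoff} is his total utility plus the transfers he receives. \emph{Welfare} is the sum of all utilities.

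We put no distribution on the initial types $\theta^i_0$. They are \emph{fixed} if every $\Theta^i_0$ is a singleton, as in \cite{Cs}. Private types with a common independent prior can then be drawn in round~1. If the initial types are not fixed, they may encode privately known transition laws.

In a \emph{direct mechanism} $D=(\chi,y)$, a report profile $z_t$ is published in each round. The public history before round $t$ is $g_t=(z_0,x_0,\dots,z_{t-1},x_{t-1})$. The decision is drawn from $\chi(g_t,z_t)$, and at the end $i$ receives $y^i(g_{T+1})$. Write
\[
\mu^i(\cdot\mid g_t)=\mu^i_t(\cdot\mid z^i_{t-1},x_{t-1})\qquad(t\ge1),
\]
let $\mu^i(\cdot\mid g_0)$ be uniform on $\Theta^i_0$, and let $\mu^{-i}$ be the product of these laws over $j\ne i$. A report is \emph{valid} if it has positive probability under $\mu^i(\cdot\mid g_t)$. Only valid reports are accepted. A \emph{bot} for agent $i$ draws its report from $\mu^i(\cdot\mid g_t)$.

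\begin{Def}[GUM \cite{Cs}, with an initial tax]\label{def:gum}
Fix a deterministic policy $x_t=\chi_t(z_t)$ that maximizes expected remaining welfare from every type profile in every round. Let $\widehat U^i=\sum_t u^i_t(z^i_t,x_t)$. For $t\ge1$, let $\Upsilon^i_{t,j}$ be the expectation of $\widehat U^i$ given $g_t$ and $z^1_t,\dots,z^j_t$, if bots make all remaining reports. Put $\Delta^i_{t,j}=\Upsilon^i_{t,j}-\Upsilon^i_{t,j-1}$ and $C^i(z_0)=\Upsilon^i_{1,0}$. The transfer to $i$ is
\[
y^i=\sum_{t=1}^T\sum_{j\ne i}\big(\Delta^j_{t,i}-\Delta^i_{t,j}\big)-\pi^i,
\qquad
\pi^i=H^i(z_0^{-i})-\sum_{j\ne i}C^j(z_0),
\]
where $H^i(z^{-i}_0)=\max_{b\in\Theta^i_0}\sum_{j\ne i}C^j(b,z^{-i}_0)$.
\end{Def}

The Groves tax $\pi^i$ is nonnegative; compare the second-price mechanism of \cite{CsTeam}. With fixed initial types it is zero, and we get the budget-balanced mechanism of \cite{Cs}.

\section{GUM is not dominance solvable}\label{sec:example}

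\begin{Example}\label{ex}
Nothing happens in round 0, and all types and decision coordinates are $\pm1$. In round 1, Blue has type $\beta_1$ and Red has type $\varrho$, both uniform. In round 2, Blue's type $\beta_2$ equals $\beta_1$ with probability $3/4$, and Red's type is unchanged. The decision is $x$ in round 1 and $(x_B,x_R)$ in round 2. The total utilities are
\[
\text{Blue: }\ x\beta_1+8x_B\beta_2+4x_R(\beta_2-x_B),
\qquad
\text{Red: }\ x_R\varrho+4x_B\varrho .
\]
\end{Example}

The welfare of round 2 equals $8x_B\beta_2+x_R\varrho+4\beta_2\varrho-4(\beta_2-x_B)(\varrho-x_R)$. So the unique efficient decisions are $x=\beta_1$, $x_B=\beta_2$ and $x_R=\varrho$, and the expected welfare is $10$. Denote the reports by hats. Under GUM, in either order of the agents, Red pays $4\widehat\beta_2\widehat\varrho-2\widehat\beta_1\widehat\varrho$ to Blue. The payoffs are
\[
\text{Blue: }\ \widehat\beta_1(\beta_1-2\widehat\varrho)+8\widehat\beta_2\beta_2+4\widehat\varrho\beta_2,
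\qquad
\text{Red: }\ \widehat\varrho(\varrho+2\widehat\beta_1)+4\widehat\beta_2(\varrho-\widehat\varrho).
\]

For $\sigma=\pm1$, let $\mathsf B_\sigma$ be Blue's strategy of reporting $\sigma$ in round 1 and the truth in round 2. Let $\mathsf R_\sigma$ be Red's strategy of reporting $\sigma$. If Blue gives probability $0.9$ to $\mathsf R_\sigma$ and $0.1$ to $\mathsf R_{-\sigma}$, his unique best reply is $\mathsf B_{-\sigma}$. If Red gives probability $0.9$ to $\mathsf B_\sigma$ and $0.1$ to $\mathsf B_{-\sigma}$, his unique best reply is $\mathsf R_\sigma$. Here we identify strategies that differ only at unreachable histories.

Thus the agents play matching pennies, and these four strategies survive every order of elimination. Each pair of them gives expected welfare $8$. The guarantees of GUM do not prevent this, because each liar expects more than his guarantee.

\section{How to make it dominance solvable}\label{sec:idea}

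In the static method of \cite{AM92b}, each agent sends a \emph{base report} and $L$ \emph{copies}. With a small probability the base report is used in a test where truthfulness is strictly optimal. Otherwise a random copy is used. One copy matters little, so a small fine for being the first to leave one's base report makes the copies truthful one after the other.

Over time there is a new obstacle. A lie may pay because of what another agent would report \emph{after the decision that this lie causes}. That decision is made only if the lying copy is selected, which has probability about $1/L$. The fine would then be as rare as the gain it has to outweigh. We therefore add a secret audit in which bots make all official reports. It explores every continuation with a probability that does not depend on $L$, and the agents' messages in it reveal how they would have behaved there.

Audits destroy welfare. To get exact efficiency we make them voluntary: an agent can request one for a small fee, and in return he may place small bets on the future reports of the others. The key fact is that in GUM a lie is attractive only to someone who expects those reports to be wrongly distributed. Such an agent wants to bet. So nobody lies without requesting an audit, and with an audit nobody lies at all. Then the bets are worthless, and nobody requests an audit. Each bet is paid by the agents whose reports it concerns, which preserves their guarantees.

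\section{The general model and the main results}

\subsection{Information and the solution concept}

Each agent knows his initial type and has perfect recall. Every round has four steps.
\begin{enumerate}
\item There is a finite \emph{side stage}, in which agents take side actions and receive signals. These do not affect utilities or transitions. The signals may depend on all earlier types (including all initial types), signals, side actions, published reports and decisions.
\item If $t\ge1$, the new types are drawn and privately observed.
\item The agents simultaneously send secret messages to the designer.
\item The designer publishes a valid \emph{official report} profile $z_t$ and the decision $x_t$.
\end{enumerate}
A type may come with a private, payoff-irrelevant signal from a finite set. For $t\ge1$, the type--signal pairs are independent across agents given everything before step 2, and the types have the laws of Section~\ref{sec:setup}. A signal in round 0 is treated as part of the initial type in the definitions below.

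Any such specification is an \emph{information structure}. It may include cheap talk, leaks and verifiable disclosure of past types. The timing expresses the momentary privacy assumed in \cite{Cs}. Signals cannot depend directly on the secret messages or on the designer's secret lotteries.

An \emph{information set} $h$ of an agent lists his observations up to step 3 of some round. A strategy gives his side actions and messages as functions of his observations. A \emph{family} $S$ gives a nonempty set $S^i(a)$ of pure strategies for each agent $i$ and initial type $a$. A \emph{scenario} for $i$ consists of initial types of the others and strategies from the corresponding sets. An information set is \emph{reached} by $s\in S^i(a)$ if it has positive probability under $s$ in some scenario.

\begin{Def}\label{def:sj}
A family is \textbf{self-justifying} if the following holds for every $s\in S^i(a)$ and every $h$ reached by $s$. There is a belief on the scenarios that gives $h$ positive probability, and under which $i$ cannot increase his expected payoff, conditional on $h$, by changing his messages at $h$ and afterwards.
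\end{Def}

Beliefs may be correlated, and they need not agree across agents or information sets. Since we will prove statements about \emph{all} self-justifying families, this permissiveness makes the results stronger.

\begin{Lemma}\label{lem:iewds}
In a finite mechanism, remove strategies that are weakly dominated by mixtures of remaining strategies, in any order, until there are none. The remaining family is self-justifying.
\end{Lemma}

The proof is in Appendix~\ref{app:elim}. Directly from their definitions, the extensive-form rationalizable strategies \cite{Pearce,BS} also form a self-justifying family. So do the supports of a Bayesian Nash equilibrium for any full-support prior on the initial types.

\subsection{The theorems}

Fix a direct mechanism $D$ and write $U^i=\sum_tu^i_t(\theta^i_t,x_t)+y^i$. Agent $i$ is \emph{clean} in round $t$ if $z^i_r=\theta^i_r$ for all $r<t$. The true type of a clean agent is a valid report. An agent is \emph{truthful} if he reports his true type whenever he is clean.

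Suppose that $i$ is clean at a history $g_t$ that is possible under $D$, and that his type is $a$. The others report $w$ in round $t$, and bots replace them afterwards. Let $R^i(g_t,a,w)$ be the expectation of $U^i$ if $i$ is truthful. Let $G^i(g_t,a,b,w)$ be the largest expectation he can obtain after reporting $b$.

\begin{Def}\label{def:ic}
$D$ is \textbf{$\delta$-strict for $i$} if, for all such $g_t$ and all valid $a\ne b$,
\begin{align*}
\sum_w\mu^{-i}(w\mid g_t)\big(R^i(g_t,a,w)-G^i(g_t,a,b,w)\big)&\ge\delta &&\text{if }t\ge1,\\
R^i(g_0,a,w)-G^i(g_0,a,b,w)&\ge\delta\quad\text{for every }w&&\text{if }t=0.
\end{align*}
$D$ is \textbf{incentive compatible} if this holds for all $i$ with $\delta=0$, and \textbf{strict} if it holds for all $i$ with some $\delta>0$. It is \textbf{insured} if, for all $i$ and $t\ge1$, the sum $\sum_a\mu^i(a\mid g_t)R^i(g_t,a,w)$ is the same for all valid $w$.
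\end{Def}

Two distinct types in $\Theta^i_t$ are \emph{redundant} if their round-$t$ utilities differ by a constant and, if $t<T$, they have the same transition law after each decision.

\begin{Theorem}\label{thm:approx}
Suppose that there are no redundant types and that $D$ is incentive compatible. For every $\alpha\in(0,1/2]$ there is a finite mechanism with the following property. Under every information structure and in every self-justifying family, with probability at least $1-\alpha$, all official reports are true and the decisions and transfers are those of $D$.
\end{Theorem}

\begin{Theorem}\label{thm:exact}
Suppose that $D$ is strict and insured. There is a finite mechanism with the following properties under every information structure.
\begin{enumerate}
\item[(a)] In every self-justifying family, with probability 1, every message is just the true type of its sender, and the decisions and transfers are those of $D$.
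\item[(b)] After every play, the transfers have the same sum as the transfers of $D$ at the official history.
\item[(c)] A truthful agent $i$ has expected payoff at least $\min_wR^i(g_0,\theta^i_0,w)$, whatever the others do.
\end{enumerate}
\end{Theorem}

\begin{Note}
If budget balance is not required, insurance is free. Put
\[
I(g_t,w)=\sum_a\mu^i(a\mid g_t)R^i(g_t,a,w),
\]
and for each $t\ge1$ subtract $I(g_t,z^{-i}_t)-\sum_w\mu^{-i}(w\mid g_t)I(g_t,w)$ from $y^i$. This term does not depend on $z^i_t$, and it has conditional mean zero against bots. So $R^i-G^i$ and the expected transfers are unchanged, and the new mechanism is insured. Hence the decision rule of \emph{every} strict direct mechanism is exactly implementable, with the same expected transfers.
\end{Note}

Call the environment \textbf{responsive} if, for some choice of the efficient policy, every false report of a clean agent strictly reduces expected welfare against bots, whatever he reports later. In round 0 this is required for every report of the others. It is sufficient that for all valid $a\ne b$ there is a valid $w$ (every $w$, if $t=0$) for which the decision $\chi_t(b,w)$ is not efficient at $(a,w)$. Example~\ref{ex} is responsive.

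\begin{Theorem}\label{thm:eff}
For every environment and every $\eps>0$ there is a finite mechanism with the following properties under every information structure.
\begin{enumerate}
\item[(a)] In every self-justifying family, and so after every exhaustive elimination of weakly dominated strategies, all decisions are efficient with probability at least $1-\eps$, for all initial types.
\item[(b)] The mechanism never runs a deficit. With fixed initial types, the transfers always sum to zero.
\item[(c)] With fixed initial types, there are numbers $C^i$ that sum to the maximum expected welfare, such that a truthful agent $i$ has expected payoff at least $C^i-\eps$, whatever the others do. Hence no coalition facing truthful outsiders can exceed the sum of its members' $C^i$ by more than $n\eps$.
\end{enumerate}
If the environment is responsive, then all of this holds with $\eps=0$.
\end{Theorem}

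\subsection{The mechanism}\label{sec:mech}

The mechanism has a \emph{compulsory} version for Theorem~\ref{thm:approx} and a \emph{voluntary} version for Theorem~\ref{thm:exact}.

\paragraph{Modes.}
At the start, the designer secretly draws a \emph{mode}. There are $L$ \emph{copy modes}, each of probability $(1-\alpha)/L$. There are $n+1$ \emph{audit modes} $m=0,1,\dots,n$, each of probability $\alpha/(n+1)$. Audit mode $m$ has a direct mechanism $D_m$.

In the voluntary version, every $D_m$ is $D$. In the compulsory version, $D_0$ makes uniformly random decisions and no transfers, and $D_i$ is a \emph{test} for agent $i$, as provided by the next lemma (proved in Appendix~\ref{app:test}).

\begin{Lemma}\label{lem:test}
If there are no redundant types, then for each $i$ there is a budget-balanced direct mechanism that is $\delta$-strict for $i$ with some $\delta>0$ and always gives every decision positive probability.
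\end{Lemma}

\paragraph{Messages.}
A \emph{plain} message is a valid report. A \emph{long} message consists of a valid \emph{base report}, $L$ valid \emph{copies} and, if $t\ge1$, a \emph{bet}, which is a set $J$ of report profiles. The base report and the copies of a plain message are defined to be the report itself, and its bet is empty.

Let $\tau^i$ be the first round in which $i$ sends a long message ($\infty$ if none), and let $\tau=\min_i\tau^i$. In the compulsory version all messages count as long, so $\tau^i=0$. There, a truthful agent puts his true type in every entry. In the voluntary version, a truthful agent sends only plain messages.

\paragraph{Decisions.}
Before round $\tau$, the plain reports are official and the decisions follow $D$. From round $\tau$ on:
\begin{itemize}
\item in the $k$th copy mode, the $k$th copies are official, and the decisions follow $D$;
\item in audit mode $i\ge1$, the base report of $i$ is official, bots make the official reports of all others, and the decisions follow $D_i$;
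\item in audit mode $0$, bots make all official reports, and the decisions follow $D_0$.
\end{itemize}
The \emph{basic transfers} are computed from the official history, by $D$ in the copy modes and by $D_m$ in audit mode $m$. From now on, $U^i$ denotes utility plus basic transfer.

\paragraph{Side payments.}
Three kinds of payments between the agents are added at the end.
\begin{itemize}
\item \emph{Fees.} If $\tau^i<\infty$, then $i$ pays $F$ to each other agent.
\item \emph{Bets, in the copy modes only.} A bet $J$ of agent $i$ in round $r$ has stake $\kappa(T+1-\tau^i)$. He receives the stake times
\[
\mathbf 1[z_r\in J]-\mu^{-i}\big(\{w:(z^i_r,w)\in J\}\mid g_r\big).
\]
To divide this amount, start from $z^i_r$ and reveal the other official reports in the order of the indices. Each $j\ne i$ pays the stake times the change that his report causes in the probability of $J$, where unrevealed reports are drawn by bots.
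\item \emph{Fines, in audit mode 0 only.} An agent is \emph{alive} in a round if all his earlier base reports equal his official reports. Let $K^j$ be the least $k$ such that the $k$th copy of $j$ differed from his base report in some round in which he was alive. Put $K^j=L+1$ if there is no such $k$. For each pair $\{i,j\}$, agent $i$ pays $j$ the signed amount $\eta\,\varphi(K^j-K^i)$, where $\varphi(d)=\operatorname{sgn}d+d/L$.
\end{itemize}

\paragraph{Constants.}
Choose $\delta>0$ such that $D_i$ is $\delta$-strict for $i$, for every $i$. Let $M\ge\delta$ bound $|U^i|$ for all agents, plays and modes. Let $p$ be the smallest positive probability used by a bot or by the decision rule of some $D_m$. Put
\[
q=p^{(n+1)(T+1)},\qquad B=\frac{q\delta}{16(n+1)},\qquad \eta=\frac B{6n}.
\]
In the compulsory version, $\alpha$ is given and $\kappa=F=0$. In the voluntary version,
\[
\kappa=\frac B{3n(T+1)^2},\qquad \alpha=\frac{\kappa B}{5nM^2},\qquad F=5M\alpha .
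\]
In both versions, take an integer
\begin{equation}\label{eq:L}
L\ge\frac{16MT(n+1)}{\alpha q\eta}.
\end{equation}
An agent's net fees, net bets and net fines are each at most $B/3$ in absolute value. So his side payments total at most $B\le M$ in absolute value. In the voluntary version, $\alpha\le B/M\le1/2$.

\subsection{Two estimates}

Fix initial types and pure strategies. A \emph{play} $\omega$ lists the types, signals, side actions, official reports and decisions up to some point, but not the mode. It determines the messages. Its probability in a given mode is $\psi(\omega)\lambda$. Here $\psi(\omega)$ is the product of the probabilities of nature's moves, times the indicator that the side actions follow the strategies. The factor $\lambda$ is the probability that the designer, in that mode, publishes the listed reports and decisions. The factor $\psi(\omega)$ depends neither on the mode nor on the messages.

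\begin{Lemma}\label{lem:like}
\begin{enumerate}
\item[(i)] The probability of $\omega$ is at most $\psi(\omega)$ in every mode. If it is positive in some mode, then it is at least $q\psi(\omega)$ in audit mode 0. The same lower bound holds in audit mode $i$ if the official reports of $i$ in $\omega$ equal his base reports.
\item[(ii)] The play up to and including the messages of round $\tau$ (the whole play, if $\tau=\infty$) is independent of the mode.
\end{enumerate}
\end{Lemma}

\begin{proof}
Before round $\tau$ the rules do not depend on the mode, which gives (ii). In the cases listed in (i), all deterministic requirements on the official reports are met, and $\lambda$ is a product of at most $(n+1)(T+1)$ probabilities of bot reports and decisions. Each is at least $p$, because official reports are valid, and a decision that is possible in some mode is possible in every audit mode.
\end{proof}

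Now fix a strategy and a belief of agent $i$, and a clean information set $h$ in round $t$ with type $a$. Let $\Omega$ be an event of positive probability on which $h$ occurs. Suppose that it is determined by the scenario, the mode and the play up to the messages of round $t$. Suppose also that on $\Omega$ either the mode is a copy mode, or it is one fixed audit mode and $\tau\le t$. Let $D'$ be the direct mechanism used on $\Omega$.

Let $\nu_r$ be the conditional law of $z^{-i}_r$ given $\Omega$, the information set of $i$ in round $r$, and $z^i_r$. With $\TV$ denoting total variation distance, put
\[
d(\Omega)=\sum_{r=\max(t,1)}^T\E\Big(\TV\big(\nu_r,\mu^{-i}(\cdot\mid g_r)\big)\Bigm|\Omega\Big),
\qquad
\overline R=\E\big(R^i(g_t,a,z^{-i}_t)\bigm|\Omega\big),
\]
where $R^i$ refers to $D'$. Thus $d(\Omega)$ measures how far $i$ expects the others to be from bots.

\begin{Lemma}\label{lem:comp}
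\begin{enumerate}
\item[(i)] If $D'$ is $\delta'$-strict for $i$ and $z^i_t=b\ne a$ on $\Omega$, then
\[
\E(U^i\mid\Omega)\le\overline R-\delta'+4Md(\Omega).
\]
\item[(ii)] If $z^i_r=\theta^i_r$ on $\Omega$ for all $r\ge t$, then $\E(U^i\mid\Omega)\ge\overline R-4Md(\Omega)$. If, in addition, $D'$ is insured, then $\E(U^i\mid\Omega)=\overline R$.
\end{enumerate}
\end{Lemma}

\begin{proof}
All expectations are conditional on $\Omega$. Let $G_r$ be the largest expectation of $U^i$ that $i$ could get against bots after the reports $z_r$, given $g_r$, $z_r$ and his true types so far. It is a function of $z_r$ and of his information set in round $r$. We have $|G_r|\le M$ and $\E U^i=\E G_T$.

In $\E G_{r+1}$, replace the law $\nu_{r+1}$ by $\mu^{-i}(\cdot\mid g_{r+1})$. This changes the value by at most $2M$ times the expected distance of these laws. After the replacement, the value is at most $\E G_r$ by the dynamic programming equation, because $x_r$ and $\theta^i_{r+1}$ have their prescribed conditional laws. It remains to compare $G_t=G^i(g_t,a,b,z^{-i}_t)$ with $R^i(g_t,a,z^{-i}_t)$. For $t=0$, use Definition~\ref{def:ic} pointwise. For $t\ge1$, use it after replacing $\nu_t$ by $\mu^{-i}(\cdot\mid g_t)$, which costs at most $4M$ times their distance. Summing these bounds proves (i).

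For (ii), use $R_r=R^i(g_r,\theta^i_r,z^{-i}_r)$ in place of $G_r$. After the replacement, the expectation of $R_{r+1}$ is exactly $\E R_r$, which gives the inequality. Finally, $\theta^i_{r+1}$ is independent of $z^{-i}_{r+1}$ given the mode and everything before the type draw. If $D'$ is insured, averaging over $\theta^i_{r+1}$ removes the dependence on $z^{-i}_{r+1}$. Then $\E R_{r+1}=\E R_r$ with no error.
\end{proof}

\subsection{The proof of dominance solvability}

Fix an information structure and a self-justifying family $S$. In each of the next three proofs, we take a strategy $s$ in $S$, an information set $h$ reached by it, and the belief from Definition~\ref{def:sj}. We then find a profitable change of messages. Side actions remain the same functions of the observations. Probabilities and payoffs are conditional on $h$.

\begin{Lemma}\label{lem:base}
At every clean information set reached by a strategy in $S$, the base report is true.
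\end{Lemma}

\begin{proof}
Take a counterexample $(i,s,h)$ in the earliest possible round $t$. The earlier base reports of $i$ were true, so they equal his official reports. Let $A_m$ be the event that the mode is audit mode $m$ and $\tau\le t$. By Lemma~\ref{lem:like}(i),
\begin{equation}\label{eq:ratio}
\P(A_m)\le\P(A_i)/q\qquad(m=0,\dots,n),
\end{equation}
and $\P(A_i)>0$ if $\P(\tau\le t)>0$. On $A_i$ the others are bots from round $t$ on, so $d(A_i)=0$.

\emph{Case 1: $\tau^i\le t$.} Make the base report true at $h$ and at all later clean information sets, keeping the copies and bets. This may turn plain messages into long ones, which has no further cost. On $A_i$, the gain is at least $\delta-2B$ by Lemma~\ref{lem:comp}. On $A_0$, the loss is at most $2B$, since only the fines change. Nothing changes in the other modes. The total gain is at least $(\delta-2B-2B/q)\P(A_i)>0$, a contradiction.

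\emph{Case 2: all messages of $i$ up to and including $h$ are plain.} This occurs only in the voluntary version. Let $Z$ be the event of a copy mode, and let $Y$ be the event of an audit mode with $\tau>t$. By Lemma~\ref{lem:like}(ii), $\P(Y)\le\alpha\le1/2$. The events $Z,Y,A_0,\dots,A_n$ form a partition, so \eqref{eq:ratio} gives
\[
\P(Z)+\P(A_i)\ge\frac q{2(n+1)}=\frac{8B}\delta .
\]
Put $d^*=\P(Z)\,d(Z)$, computed under $s$, with $d^*=0$ if $\P(Z)=0$.

First compare $s$ with sending truthful plain messages from $h$ on. Since $D$ is insured, Lemma~\ref{lem:comp} shows that the advantage of $s$ in $U^i$ is at most $-\delta+4Md(Z)$ on $Z$ and at most $-\delta$ on $A_i$. It is zero on the other $A_m$, where the messages of $i$ no longer affect the play. It is at most $2M$ on $Y$. The side payments differ by at most $2B$. As $s$ is optimal,
\[
0\le-8B+4Md^*+2M\alpha+2B\le-4B+4Md^*.
\]
Hence $d^*\ge B/M$.

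Now compare $s$ with a second strategy. It sends long messages from $h$ on, with the same base reports and copies as $s$. In each round $r\ge\max(t,1)$ it bets on the profiles $(z^i_r,w)$ with $\nu_r(w)>\mu^{-i}(w\mid g_r)$, where $\nu_r$ is computed for $\Omega=Z$ under $s$. Outside $Y$, the law of the play and the fines are unchanged.

The new bets have expected value $\kappa(T+1-t)d^*$. The bets of $s$ have expected value at most $\kappa(T-t)d^*$, because their stake is at most $\kappa(T-t)$, and a unit bet cannot earn more than the total variation distance. The extra fee is at most $(n-1)F$, and the loss on $Y$ is at most $2(M+B)\le4M$. So the gain is at least
\[
\kappa d^*-(n-1)F-4M\alpha\ \ge\ 5nM\alpha-5(n-1)M\alpha-4M\alpha\ >\ 0,
\]
a contradiction.
\end{proof}

By induction on the rounds, Lemma~\ref{lem:base} implies that on every play that is possible under $S$, an agent is alive if and only if he is clean.

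\begin{Lemma}\label{lem:copy}
At every clean information set reached by a strategy in $S$, all copies are true.
\end{Lemma}

\begin{proof}
Let $k$ be the least index of a false copy at such an information set. Among these counterexamples, take $(i,s,h)$ in the earliest round $t$. On every play that is possible under $S$ we have $K^j\ge k$ for all $j$. By Lemma~\ref{lem:base} the message at $h$ is long, so $\tau^i\le t$.

Let $s'$ be obtained from $s$ by making the $k$th copy true at $h$ and at all later clean information sets. Write $\P'$ for probabilities under $s'$. The change matters only in audit mode 0 and in the $k$th copy mode. Denote these events by $A_0$ and $\Omega$.

\emph{The gain in audit mode 0.} By Lemma~\ref{lem:like}(i), $\P(A_0)>0$. In this mode the law of the play is unchanged, and $K^i$ rises from $k$ to at least $k+1$. So the fine paid to each $j\ne i$ falls by at least $\eta/L$. If $K^j=k$, it falls by at least $\eta+\eta/L$. Let $\Tie$ be the event that $K^j=k$ for some $j\ne i$. The gain in this mode is at least
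\begin{equation}\label{eq:gain}
\eta\,\P(A_0\cap\Tie)+\frac\eta L\,\P(A_0).
\end{equation}

\emph{The loss in the $k$th copy mode.} There is no loss if $\P(\Omega)=0$, so assume $\P(\Omega)>0$. Let $\Lie$ be the event that $z^j_r\ne\theta^j_r$ for some $j\ne i$ and some round $r$, past, present or future. We claim that, under both $s$ and $s'$,
\begin{equation}\label{eq:dlie}
d(\Omega)\le2T\,\P(\Lie\mid\Omega).
\end{equation}
Indeed, on $\Omega$ the report $z^i_r$ is a function of the information set of $i$. Given this information set and everything before the type draw, $\theta^{-i}_r$ has the transition law from $(\theta^{-i}_{r-1},x_{r-1})$. This law equals $\mu^{-i}(\cdot\mid g_r)$ unless $z^{-i}_{r-1}\ne\theta^{-i}_{r-1}$. Passing from $\theta^{-i}_r$ to $z^{-i}_r$ changes the conditional law by at most the conditional probability that they differ. Each of these two exceptions implies $\Lie$, and summing over $r$ gives \eqref{eq:dlie}.

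Apply Lemma~\ref{lem:comp}(i) to $s$ and Lemma~\ref{lem:comp}(ii) to $s'$; the value $\overline R$ is the same for both. In the compulsory version there are no side payments on $\Omega$. In the voluntary version they change by at most $2B\le\delta$, which is covered by the strictness of $D$. In both versions, the loss in this mode is therefore at most
\begin{equation}\label{eq:loss}
8MT\big(\P(\Omega\cap\Lie)+\P'(\Omega\cap\Lie)\big).
\end{equation}

\emph{The comparison.} Take a scenario and a complete play $\omega$ through $h$ that is possible in the $k$th copy mode, under $s$ or under $s'$, and on which $\Lie$ occurs. By Lemma~\ref{lem:like}(i), it has probability at least $q\psi(\omega)$ in audit mode 0. This probability is the same under $s$ and $s'$, so $\omega$ is possible under $S$.

Choose $j\ne i$ and the first round in which his official report is false. He is clean in this round. So he is alive, and his base report is true by Lemma~\ref{lem:base}. His $k$th copy is the false official report. Hence $K^j=k$, and $\Tie$ holds on $\omega$. The $k$th copy mode has prior probability at most $1/L$. Summing over plays and scenarios gives
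\[
\max\big\{\P(\Omega\cap\Lie),\,\P'(\Omega\cap\Lie)\big\}\le\frac{n+1}{\alpha qL}\,\P(A_0\cap\Tie).
\]
By \eqref{eq:L}, the loss \eqref{eq:loss} is at most $\eta\,\P(A_0\cap\Tie)$. This is strictly less than \eqref{eq:gain}, a contradiction.
\end{proof}

By induction on the rounds, under $S$ all official reports are true in every copy mode. In the compulsory version there are no side payments in these modes. This proves \textbf{Theorem~\ref{thm:approx}}.

\begin{Lemma}\label{lem:plain}
In the voluntary version, no long message is sent on any play that is possible under $S$.
\end{Lemma}

\begin{proof}
Otherwise, take such a play and a long message in its round $t=\tau$, sent by $i$ at $h$ according to $s$. All earlier official reports were plain messages. By Lemma~\ref{lem:base} and induction they were true, so $h$ is clean. Let $i$ send truthful plain messages from $h$ on instead. He saves the fee $(n-1)F\ge5M\alpha$.

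In the copy modes all official reports are true under both strategies, so the law of the play is unchanged. The bets he gives up have mean zero, since the reports of the others have the laws $\mu^{-i}$.

Consider next the audit modes in which another agent sends a long message by round $t$. Here too the law of the play is unchanged: either the messages of $i$ are not used, or his base reports are used and are true. The fines are unchanged because $K^i=L+1$ under both strategies.

The remaining event has probability at most $\alpha$ by Lemma~\ref{lem:like}(ii), and he loses at most $4M$ on it. So the change is strictly profitable, a contradiction.
\end{proof}

Lemmas~\ref{lem:base} and~\ref{lem:plain} prove Theorem~\ref{thm:exact}(a). Part (b) holds because the side payments sum to zero. Part (c) is contained in the next lemma.

\subsection{The guarantees and efficiency}

\begin{Lemma}\label{lem:guar}
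Let $D$ be insured, let $i$ be truthful, and put $c=\min_wR^i(g_0,\theta^i_0,w)$. Whatever the others do, his expected payoff is at least $c$ in the voluntary version and at least $c-2M\alpha$ in the compulsory version. This holds even if the others pool all their current information.
\end{Lemma}

\begin{proof}
We use only that the others see neither the mode nor the current type of $i$ when they send their messages. Lemmas~\ref{lem:like} and~\ref{lem:comp} hold for such joint strategies, with the same proofs.

By Lemma~\ref{lem:comp}(ii) with $t=0$, the expectation of $U^i$ is at least $c$ in every copy mode. In these modes, his report has law $\mu^i(\cdot\mid g_r)$ given the past, the bets and the other current reports. So his payments for the bets of others have mean zero. Since $K^i=L+1$, he never pays a positive fine. This proves the claim for the compulsory version, where $U^i\ge-M$ in the audit modes.

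In the voluntary version, $\P(\tau<\infty)$ is the same in all modes, and so is the contribution to $\E U^i$ of the plays with $\tau=\infty$. Hence the expectation of $U^i$ in an audit mode is at least $c-2M\,\P(\tau<\infty)$. Whenever $\tau<\infty$ he receives a fee $F$, and he pays none. His expected payoff is therefore at least $c+(F-2M\alpha)\P(\tau<\infty)\ge c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
We first verify the required properties of GUM; the calculation is essentially that of \cite{Cs}. Put $\Gamma^j_t=\sum_{l=1}^n\Delta^l_{t,j}$. For fixed $g_t$ and $z^{-j}_t$, it has mean zero if a bot draws $z^j_t$. Since $\widehat U^j=C^j+\sum_t\sum_l\Delta^j_{t,l}$, we get
\begin{equation}\label{eq:own}
\widehat U^j+y^j=C^j-\pi^j+\sum_{t=1}^T\Gamma^j_t .
\end{equation}
Thus $R^i(g_t,a,w)=C^i-\pi^i+\sum_{r=1}^t\Gamma^i_r$. For $t\ge1$, averaging over $a$ removes the last term, and the rest depends only on $g_t$. So GUM is insured.

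The transfers sum to $-\sum_l\pi^l$. Combining this with \eqref{eq:own} for all $j\ne i$ gives
\[
U^i=\Big(\sum_tu^i_t(\theta^i_t,x_t)+\sum_{j\ne i}\widehat U^j\Big)-H^i(z_0^{-i})-\sum_{j\ne i}\sum_{t=1}^T\Gamma^j_t .
\]
Against bots, the terms $\Gamma^j_t$ that are not yet realized have mean zero whatever $i$ reports. The bracket is the welfare of the process $(\theta^i_t,z^{-i}_t)$, which evolves as in the environment. So the loss of $i$ from a lie equals the loss of expected welfare. Hence GUM is incentive compatible, and it is strict if the environment is responsive.

In a responsive environment, apply the voluntary version to GUM. In any other environment, first remove the redundant types as in Appendix~\ref{app:red}. Then apply the compulsory version with $\alpha=\min\{1/2,\ \eps,\ \eps/(2M)\}$; note that $M$ does not depend on $\alpha$.

Part (a) follows from Theorems~\ref{thm:approx} and~\ref{thm:exact} and Lemma~\ref{lem:iewds}. Part (b) holds because the tests and the side payments are balanced, and the taxes $\pi^i$ are nonnegative and vanish with fixed initial types. With fixed initial types we have $R^i(g_0,\theta^i_0,w)=C^i$, and the $C^i$ sum to the maximum expected welfare. So Lemma~\ref{lem:guar} gives the guarantee in (c). A coalition gets the expected welfare minus the payoffs of the outsiders, which gives the last claim of (c).
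\end{proof}

\begin{Note}
Suppose that the initial types are fixed and carry no signals, and that there are signals about the past but no side actions. Then iterated \emph{strict} dominance in the normal form is enough for the compulsory version. Indeed, each surviving strategy is a best reply to some belief on the surviving scenarios. Because of audit mode 0, every reached information set has positive probability in every scenario. So the surviving family is self-justifying.
\end{Note}

\subsection{What we have not proved}\label{sec:limits}

We do not know whether $\eps=0$ is possible in Theorem~\ref{thm:eff} for all nonresponsive environments. Our argument does not extend to them, since a lie that costs no welfare is a best reply to truthful opponents. Hidden actions are not covered, because an action cannot be split into copies. Exact budget balance uses fixed initial types; for the obstacle without a prior, see \cite{GL}. Finally, our bound on $L$ is exponential in $nT$, and the argument uses about $L$ levels of reasoning. In the voluntary version, the long messages are only an option that no surviving play uses.

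\appendix

\section{Proof of Lemma~\ref{lem:iewds}}\label{app:elim}

Dominance for a given initial type refers to the current scenarios. Suppose that $s$ is removed in some step. Among the mixtures of current strategies that are at least as good as $s$ in every current scenario, take one that maximizes the sum of the payoffs over these scenarios. It uses only undominated strategies, and they are kept in this step. By induction, every strategy of the original game is matched or exceeded, in every final scenario, by a mixture of surviving strategies.

We use the following fact \cite[Lemma~4]{Pearce}: in a finite decision problem, an action that is not weakly dominated by any mixture is a best reply to some belief with full support. Hence each surviving strategy is a best reply among the survivors to a full-support belief on the final scenarios. By the previous paragraph, it is a best reply among all strategies. This belief gives positive probability to every reached information set. A conditional improvement there would be an improvement from the start. So the family is self-justifying. \qed

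\section{Tests and redundant types}

\subsection{Proof of Lemma~\ref{lem:test}}\label{app:test}

The test ignores the reports of the others, who share the transfer to $i$ equally. We omit the index $i$, write $\mu_{a,x}=\mu_{t+1}(\cdot\mid a,x)$, and use Euclidean norms. For now, allow all reports, valid or not.

We construct the test backwards, starting with $V_{T+1}=0$ and $\sigma_T=0$. Terms involving $\mu$ are omitted when $t=T$. Given $V_{t+1}$ and $\sigma_t$, define for each $a\in\Theta_t$ a function on $X_t$ by
\[
f_a(x)=u_t(a,x)+\sum_{a'}\mu_{a,x}(a')V_{t+1}(a')+\sigma_t\|\mu_{a,x}\|^2 .
\]
Let $\bar f_a$ be its average over $X_t$, and put $e_a=f_a-\bar f_a$. After the report $b$, the decision is drawn from
\[
\chi(x\mid b)=\frac1{|X_t|}+\gamma_te_b(x),
\]
where $\gamma_t>0$ is small enough to make all these probabilities positive. The agent pays $\gamma_t\|e_b\|^2/2$. If the decision is $x$ and his next report is $b'$, he also receives the quadratic score \cite{Brier}
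\[
\sigma_t\big(2\mu_{b,x}(b')-\|\mu_{b,x}\|^2\big).
\]
Define $V_t(a)=\bar f_a+\gamma_t\|e_a\|^2/2$.

Suppose that type $a$ reports $b$ and tells the truth afterwards. His expected payoff from round $t$ on, excluding the score with factor $\sigma_{t-1}$, is
\[
V_t(a)-\frac{\gamma_t}2\|e_a-e_b\|^2-\sigma_t\sum_x\chi(x\mid b)\,\|\mu_{a,x}-\mu_{b,x}\|^2 .
\]
If the loss is zero, then $a$ and $b$ have the same transition laws and $e_a=e_b$. Their utilities then differ by a constant, so $a=b$ because there are no redundant types. Let $\delta_t>0$ be the least loss over $a\ne b$, or $1$ if there is only one type. Put $\sigma_{t-1}=\delta_t/4$.

The report in round $t$ changes the excluded score by at most $2\sigma_{t-1}=\delta_t/2$. By backward induction, after every history the true report beats every other report by at least $\delta_t/2$. Allowing only valid reports removes some deviations and leaves truthful play available to a clean agent. So the test is $\delta$-strict with $\delta=\min_t\delta_t/2$. \qed

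\subsection{Removing redundant types}\label{app:red}

For each agent, process the rounds from $T$ down to $0$. In round $t$, subtract from $u_t(a,\cdot)$ its average $m_t(a)$ over $X_t$. If $t\ge1$, add $\E\big(m_t(\theta_t)\mid\theta_{t-1},x_{t-1}\big)$ to $u_{t-1}(\theta_{t-1},x_{t-1})$. Then merge those round-$t$ types that have the same utility function and the same transition laws to the already merged types of round $t+1$.

Total utility changes by $-m_0(\theta_0)$ plus a sum of martingale differences. At any information set, the realized terms are constants and the future terms have mean zero under every strategy profile. So conditional preferences and efficient policies are unchanged, and expected payoffs change only by a constant depending on the agent's own initial type. The original type becomes a payoff-irrelevant private signal that comes with the merged type, which our information structures allow. The resulting environment has no redundant types.

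\end{document}
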